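\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{nb}{Remark}

\title{The optimal order of nonlinear smoothing for dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many derivatives the integral term in Duhamel's formula gains over the initial data. For the generalized Korteweg-de Vries, Zakharov-Kuznetsov and nonlinear Schr\"odinger equations with a polynomial power nonlinearity of order $k\ge3$, in every dimension, we determine the exact range of gains, endpoint included, and show that generic data gain nothing more. We also decide a conjecture of Correia, Oliveira and Silva for dispersion relations of principal type. It holds for every equation of order $k\ge5$, and it has counterexamples for $k=3$ and $k=4$. One of them is the quartic Korteweg-de Vries equation.
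\end{abstract}

\section{Introduction}

\subsection{Description of the problem and earlier work}

The solution of a nonlinear dispersive equation often differs from the linear solution with the same data by a function that is smoother than both. This is called nonlinear smoothing. Bona and Saut \cite{BS} used an effect of this kind to prove dispersive blow-up. Gains of Sobolev regularity were then found by Linares and Scialom \cite{LS} for the modified KdV equation, and by Bourgain \cite{Bo} and Bona, Ponce, Saut and Sparber \cite{BPSS} for Schr\"odinger equations.

Correia and Silva \cite{CS} and Correia, Oliveira and Silva \cite{COS} developed general methods for proving such gains. The second paper ends its list of results with the following prediction.

\begin{conj}[{\cite[Conjecture 1]{COS}}]
Consider an equation whose dispersion has order $l$ and whose nonlinearity has order $k\ge3$ and loses $m$ derivatives. If the $H^s$-flow is analytic for all $s>s_0$, then for these $s$ it has nonlinear smoothing of every order
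\begin{equation}\label{eq:conj}
\epsilon<\min\{(k-1)(s-s_0),\,l-m-1\}.
\end{equation}
\end{conj}

Correia and Leite \cite{CL} confirmed this for most equations of KdV, Zakharov-Kuznetsov and Schr\"odinger type. They argue by induction on $k$ and on the dimension, starting from a multiplier estimate that has to be checked for each dispersion relation. See also \cite{BCS} for equations of Benjamin-Ono type. Here we ask whether the Conjecture is true in general, and what the exact range of $\epsilon$ is for the classical equations.

We consider
\begin{equation}\label{eq:gen}
\partial_tu-i\phi(D)u=\NN(u),\qquad u(0)=f\in H^s(\R^d),
\end{equation}
under the following hypotheses, in which $0\le m<l-1$ (otherwise \eqref{eq:conj} predicts no gain).
\begin{enumerate}[label=(H\arabic*)]
\item The symbol $\phi\in C^1(\R^d)\cap C^\infty(\R^d\setminus\{0\})$ is real, and $\phi_\lambda:=\lambda^{-l}\phi(\lambda\,\cdot)$ converges in $C^\infty(\R^d\setminus\{0\})$ to a function $\phi_\infty$ as $\lambda\to\infty$. The limit is of principal type: $\nabla\phi_\infty(\xi)\ne0$ for $\xi\ne0$.
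\item $\NN(u)=\NN[u,\dots,u]$, where $\NN[u_1,\dots,u_k]$ is a finite sum of monomials
\[
\mu_0(D)\prod_{j=1}^k\mu_j(D)\tilde u_j,\qquad \tilde u_j\in\{u_j,\bar u_j\}.
\]
Each $\mu_j$ is smooth away from the origin and positively homogeneous of degree $m_j\ge0$, and $m_0+\dots+m_k\le m$. The sum $\NN_\infty(u)$ of the monomials for which equality holds does not vanish on all smooth data.
\end{enumerate}
The data are complex-valued, or real-valued if the equation preserves that class. In both cases the space of data is regarded as a real Banach space.

Let $G(t)=e^{it\phi(D)}$. The Picard terms are the real-multilinear maps defined on $H^\infty=\bigcap_rH^r$ by $A_1(t)=G(t)$ and
\begin{equation}\label{eq:picard}
A_n(t)=\sum_{n_1+\dots+n_k=n}\int_0^tG(t-t')\NN[A_{n_1}(t'),\dots,A_{n_k}(t')]\,dt',
\end{equation}
where the $n$ arguments are distributed in order. Let $B_R$ be the open ball of radius $R$ about the origin of $H^s$. The $H^s$-flow is \emph{analytic} if, for every $R$ and for some $T=T(R)\in(0,1]$, there is a real-analytic data-to-solution map $B_R\to C([0,T];H^s)$ with Taylor series $\sum_nA_n[f,\dots,f]$ at the origin. It has \emph{nonlinear smoothing of order $\epsilon$} if, for every $R$ and for $T$ small enough,
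\[
W(t,f):=u(t)-G(t)f
\]
is bounded in $C([0,T];H^{s+\epsilon})$, uniformly for $f\in B_R$.

\subsection{Statement of the main results}

We first consider, for $d\ge1$ and integers $k\ge3$, the equations
\begin{align}
\partial_tu+\partial_{x_1}\Delta u&=\pm\partial_{x_1}u^k,&&u\text{ real-valued},\tag{gZK}\label{ZK}\\
i\partial_tu+\Delta u&=\pm|u|^{k-1}u,&&k\text{ odd}.\tag{NLS}\label{NLS}
\end{align}
For $d=1$, \eqref{ZK} is the generalized KdV equation. In both families $l-m-1=1$, and the scaling regularity is $s_c=d/2-2/(k-1)$. Set
\[
s_0=\begin{cases}1/4&\text{for \eqref{ZK} with }k=3,\ d\le2,\\
0&\text{for \eqref{NLS} with }k=3,\ d=1,\\
s_c&\text{otherwise,}\end{cases}
\]
and
\[
\epsilon_*(s)=\begin{cases}\min\{3s+\frac12,\,2s+\frac12,\,1\}&\text{for the quartic KdV equation }(d=1,\ k=4),\\
\min\{(k-1)(s-s_0),\,1\}&\text{otherwise.}\end{cases}
\]
We call the regularity $s=(d-1)/2$ \emph{exceptional} for the cubic \eqref{NLS} with $d\ge2$ and for the cubic \eqref{ZK} with $d\ge3$. The other equations have no exceptional regularity.

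\begin{thm}\label{thm:main}
Let $s>s_0$. The $H^s$-flow of \eqref{ZK} or \eqref{NLS} is analytic, and it has nonlinear smoothing of order $\epsilon$ if and only if
\[
\epsilon\le\epsilon_*(s)\quad\text{when $s$ is not exceptional},\qquad\epsilon<1\quad\text{when $s$ is exceptional}.
\]
Moreover, for every $R$ there is $T>0$ with the following property. For each $t\in(0,T]$, there is a residual set of $f\in B_R$ such that $W(t,f)\notin H^{s+\epsilon}$ for all $\epsilon$ outside this range.
\end{thm}

The open range $\epsilon<\epsilon_*(s)$ was obtained in \cite{CS} for the two cubic equations on the line, and in \cite[Theorems 1--4]{COS} for the cubic \eqref{ZK} and the cubic and quintic \eqref{NLS} with $d\ge2$. It was extended in \cite{CL} to \eqref{NLS} with $d\ge2$ and to \eqref{ZK} with $d\ge3$ or $k\ge5$. The gain of a full derivative was known in some cases, such as the modified KdV equation \cite{LS} and the planar cubic \eqref{ZK} with $s\ge1$ \cite{LPS}. In the opposite direction, B\'enyi, Oh and Pocovnicu \cite[Appendix A]{BOP} showed that the trilinear Duhamel estimate for the cubic \eqref{NLS} on $\R^3$ fails for $\epsilon>2s-1$.

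Theorem \ref{thm:main} decides every endpoint and proves optimality for the nonlinear flow itself. For instance, for the cubic \eqref{NLS} in $H^1(\R^3)$, the function $W(t,f)$ is generically not in $H^2$. The theorem also covers the planar quartic \eqref{ZK}, which is not treated in \cite{CL,COS}. For the quartic KdV equation it enlarges the range $\epsilon<\min\{3s+\frac12,s+\frac12,1\}$ of \cite[Theorem 5]{COS}.

\bigskip

We turn to the general equation \eqref{eq:gen}, for which we write
\[
s_c=\frac d2-\frac{l-m}{k-1},\qquad\sigma=\frac d2-\frac1{k-1}.
\]

\begin{thm}\label{thm:gen}
Assume \textup{(H1)} and \textup{(H2)}. Suppose that $k\ge5$, or that $k\ge3$ and the Hessian of $\phi_\infty$ has rank at least two at every $\xi\ne0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The Conjecture holds for \eqref{eq:gen}.
\item For $s>\max\{s_c,-\sigma\}$, the $H^s$-flow is analytic. It has nonlinear smoothing of order $\min\{(k-1)(s-s_c),l-m-1\}$ if $(k,s)\ne(3,\sigma)$, and of every smaller order if $(k,s)=(3,\sigma)$.
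\end{enumerate}
\end{thm}

For $k\ge5$ nothing is assumed about curvature or about the resonant set, and lower-order terms are allowed. The next result shows that five is the smallest order for which this is possible.

\begin{thm}\label{thm:false}
Under \textup{(H1)} and \textup{(H2)} alone, the Conjecture is false for $k=4$ and for $k=3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For the quartic KdV equation, with $s_0=-1/6$, its conclusion fails exactly when $0<s<1/4$.
\item On the line, the equation
\begin{equation}\label{eq:cubic}
\partial_tu-i\phi(D)u=\bar u^3,\qquad\phi(\xi)=\tfrac14\xi^2+\tfrac34\xi|\xi|,
\end{equation}
has an analytic $H^s$-flow for $s>-1/6$. For $0\le s\le1/2$, this flow has nonlinear smoothing of order $\epsilon$ if and only if $\epsilon\le s+1/2$. This contradicts \eqref{eq:conj} when $1/6<s<1/2$.
\end{enumerate}
\end{thm}

The gap between the proved and the conjectured range for the quartic KdV equation was pointed out in \cite[Remark 4]{COS}. For $0<s<1/4$ the true order is $2s+\frac12$, strictly between the two.\footnote{Proposition 6 of \cite{COS} is stated for $\epsilon<\min\{3s+\frac12,1\}$ and its proof is written for $s<0$. By Theorem \ref{thm:false}, it does not extend to $0<s<1/4$.} The obstruction lies in the region where four frequencies have almost the same modulus and the fifth is small, which was singled out in \cite{C,COS}.

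\bigskip

The last result concerns regularities at or below the threshold $s_0$.

\begin{thm}\label{thm:none}
Consider \eqref{ZK} or \eqref{NLS}, and let $s_c\le s\le s_0$ and $\epsilon>0$. There are times $t_n\to0$ and solutions $u_n$ on $[0,t_n]$, with data $f_n\in H^\infty$, such that
\[
\|f_n\|_{H^s}\to0\qquad\text{and}\qquad\|u_n(t_n)-G(t_n)f_n\|_{H^{s+\epsilon}}\to\infty.
\]
\end{thm}

The modified KdV and cubic Schr\"odinger equations on the line are well-posed for all $s>-1/2$ \cite{HKV}. Whether nonlinear smoothing can persist when the flow is no longer analytic is asked in \cite[Remark 1]{COS}. For these equations, Theorem \ref{thm:none} excludes any smoothing bound that is uniform for small times.

\subsection{Outline of the method}

The proofs in \cite{CL,COS} bound the nonlinearity in the Bourgain space $X^{s+\epsilon,b'}$ with $b'>-1/2$, and this costs the endpoint in $\epsilon$. We use these spaces only to construct the solution. To estimate $W(t,f)$ we test it against a free wave, which reduces the problem without loss to a multilinear estimate for free waves.

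That estimate is proved by combining local smoothing, maximal function and bilinear bounds, in the manner of \cite{KPV93,LS,Bo,Gr}. For a symbol of principal type, Euler's identity forces the Hessian to have rank at least one. This gives a maximal function bound in $L^p$ for all $p\ge4$, which is enough when $k-1\ge4$.

The Conjecture assumes only that the flow is analytic, with no information on how it was constructed. We use this assumption by interpolating the Taylor coefficients of the flow, in the spirit of Bergh's nonlinear interpolation \cite{Be}. Finally, lower bounds for a single Picard term are a standard source of ill-posedness results (see \cite{BT}). Our lower and upper bounds match, so a normal family argument transfers them to the full solution for generic data.

\medskip

Section 2 contains these reductions. The estimates for free waves and the positive results are proved in Section 3, and the negative results in Section 4.

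\medskip

\noindent\textbf{Notation.} We write $\gamma=l-1$, $x_+=\max\{x,0\}$ and $\jap\xi=(1+|\xi|^2)^{1/2}$. The inner product and norm of $L^2(\R^d)$ are $(\cdot,\cdot)$ and $\|\cdot\|_2$. A function $g$ has frequency $\sim N$ (or $\lesssim N$) if $\hat g$ is supported where $\jap\xi\sim N$ (or $\lesssim N$). For dyadic $N\ge1$, $P_N$ is the sharp projection onto $N\le\jap\xi<2N$. We split $\xi=(\xi^1,\xi')\in\R\times\R^{d-1}$. The free wave $t\mapsto G(t)g$ is denoted by $Gg$, and space-time Lebesgue norms are taken over $[0,1]\times\R^d$. For a unit vector $e$, write $x=ye+z$ with $z\perp e$. Then $L^p_eL^q$ is the $L^p$ norm in $y$ of the $L^q$ norm in $(t,z)$.

\section{Reduction of nonlinear smoothing to estimates for free waves}

For $f_0\in H^\infty$, let $K_s(f_0)$ be the least constant such that
\[
\int_0^1\big|\big(\mathcal M[G(t)f_1,\dots,G(t)f_k],G(t)f_0\big)\big|\,dt\le K_s(f_0)\prod_{j=1}^k\|f_j\|_{H^s}
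\]
for every monomial $\mathcal M$ of $\NN$ and all complex-valued $f_1,\dots,f_k\in H^\infty$. The basic estimate is
\begin{equation}\label{eq:free}
K_s(f_0)\lesssim\|f_0\|_{H^{-s-\epsilon}}.
\end{equation}

\begin{lem}\label{lem:flow}
Let $\epsilon,\epsilon'>0$. Suppose that \eqref{eq:free} holds for the pair $(s,\epsilon)$, and for the pairs $(s',\epsilon')$ with $s'<s$ close to $s$. Then there are $C,\delta>0$ such that
\begin{equation}\label{eq:An}
\big|\big(A_n(t)[f_1,\dots,f_n],G(t)f_0\big)\big|\le C^nt^{\delta(n-k)}K_s(f_0)\prod_{j=1}^n\|f_j\|_{H^s}
\end{equation}
for $n\ge k$ and $0<t\le1$. The $H^s$-flow is analytic and has nonlinear smoothing of order $\epsilon$.
\end{lem}

\begin{proof}
\textit{Step 1. Transference.} Let $\|u\|_{X^{s,b}}=\|G(-t)u(t)\|_{H^b_tH^s_x}$ and $b>1/2$. Fourier inversion in time and the Cauchy-Schwarz inequality give
\[
u(t)=\int e^{it\tau}G(t)g_\tau\,d\tau,\qquad\int\|g_\tau\|_{H^s}\,d\tau\lesssim\|u\|_{X^{s,b}}.
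\]
A monomial is linear or conjugate-linear in each argument, so the factors $e^{\pm it\tau}$ disappear under the absolute value. Hence, for $u_j\in\bigcap_rX^{r,b}$,
\begin{equation}\label{eq:transfer}
\int_0^1\big|\big(\NN[u_1,\dots,u_k](t),G(t)f_0\big)\big|\,dt\lesssim K_s(f_0)\prod_{j=1}^k\|u_j\|_{X^{s,b}}.
\end{equation}

\textit{Step 2. Construction of the flow.} Apply \eqref{eq:transfer} at regularity $s'$, and decompose a test function in $X^{-s'-\epsilon',b}$ in the same way. By duality, each $\one_{[0,1]}(t)\mathcal M$ is bounded from $(X^{s',b})^k$ to $X^{s'+\epsilon',-b}$. Fix $r>\max\{s,d/2+m\}$. By the algebra property of Sobolev spaces, the same map is bounded from $(X^{r,b})^k$ to $X^{r-m,0}$.

Write $s=(1-\theta)s'+\theta r$, with $s'$ so close to $s$ that $(1-\theta)\epsilon'\ge\theta m$. Multilinear complex interpolation \cite[Theorem 4.4.1]{BL} gives
\[
\|\one_{[0,1]}\NN[u_1,\dots,u_k]\|_{X^{s,b'}}\lesssim\prod_{j=1}^k\|u_j\|_{X^{s,b}},\qquad b'=-(1-\theta)b.
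\]
As usual, this defines the nonlinearity on $X^{s,b}$ by continuity. Now fix $b$ with $1/2<b<1/(2-\theta)$, so that $-1/2<b'<0$ and $1-b+b'>0$. Let $\psi\in C_c^\infty(\R)$ equal $1$ on $[0,1]$. For such $b,b'$ and $T\le1$, \cite[Lemma 2.1]{GTV} states that
\[
\Big\|\psi(t/T)\int_0^tG(t-t')F(t')\,dt'\Big\|_{X^{s,b}}\lesssim T^{1-b+b'}\|F\|_{X^{s,b'}}.
\]
Taking $F=\one_{[0,1]}\NN[u_1,\dots,u_k]$ defines a $k$-linear operator $\mathcal I$ on $X^{s,b}$ of norm $\lesssim T^{(k-1)\delta}$, where $\delta=(1-b+b')/(k-1)$.

Set $U_1=\psi(t)G(t)$ and $U_n=\sum_{n_1+\dots+n_k=n}\mathcal I[U_{n_1},\dots,U_{n_k}]$. Then $U_n=A_n$ on $[0,T]$. Moreover, $U_n$ is a sum over the ordered $k$-ary trees with $n$ leaves. There are at most $4^n$ of them, and each has $(n-1)/(k-1)$ internal vertices. Therefore
\begin{equation}\label{eq:Un}
\|U_n\|_{(H^s)^n\to X^{s,b}}\le C^nT^{\delta(n-1)}.
\end{equation}
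If $T^\delta R$ is small, the series $u=\sum_nU_n[f,\dots,f]$ converges in $X^{s,b}\subset C(\R;H^s)$ and is analytic in $f\in B_R$. Its sum solves $u=\psi Gf+\mathcal I[u,\dots,u]$, and it is the solution given by the contraction principle.

\textit{Step 3. The gain.} Insert \eqref{eq:Un}, with $T=t$, into \eqref{eq:picard} and use \eqref{eq:transfer}. The sum has at most $2^n$ terms, so we get \eqref{eq:An}. By \eqref{eq:free} and density, $A_n$ maps $(H^s)^n$ into $C([0,T];H^{s+\epsilon})$ with norm $\lesssim C^nT^{\delta(n-k)}$. Since $A_n=0$ for $1<n<k$, summing over $n\ge k$ bounds $W$.
\end{proof}

The next lemma is a converse.

\begin{lem}\label{lem:generic}
Assume the hypotheses of Lemma \ref{lem:flow}. Let $R>0$, let $T=T(R)$ be small, and fix $t\in(0,T]$ and $\epsilon_1>0$. Suppose that $h_1,h_2,\ldots\in H^\infty$ satisfy
\[
K_s(h_j)\lesssim1,\qquad\|h_j\|_{H^{-s-\epsilon_1}}\to0,\qquad\sup_{\|f\|_{H^s}\le1}\big|\big(A_k(t)[f,\dots,f],G(t)h_j\big)\big|\gtrsim1.
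\]
Then $\{f\in B_R:W(t,f)\in H^{s+\epsilon_1}\}$ is meagre.
\end{lem}

\begin{proof}
Let $F_j(f)=(W(t,f),G(t)h_j)$. By \eqref{eq:An}, for $T$ small, $F_j$ is a series of $n$-linear forms of norm $\lesssim_R(6R)^{-n}$, uniformly in $j$. Consequently, for $f_*,g\in B_R$, the function $z\mapsto F_j(f_*+z(g-f_*))$ extends holomorphically from $[0,1]$ to $|z|<2$, with a bound independent of $j$, $f_*$ and $g$.

The sets $\{f\in B_R:\|W(t,f)\|_{H^{s+\epsilon_1}}\le M\}$ are relatively closed, because $W(t,\cdot)$ is continuous into $H^s$. Suppose that one of them contains a ball centred at $f_*$. Then $F_j\to0$ uniformly on that ball. Given any sequence $g_j\in B_R$, the functions $F_j(f_*+z(g_j-f_*))$ tend to zero on a real interval. By Vitali's theorem they also tend to zero at $z=1$. Thus $F_j\to0$ uniformly on $B_R$.

Apply Vitali's theorem again, to $z\mapsto F_j(zg_j)$. Its $k$-th Taylor coefficient $(A_k(t)[g_j,\dots,g_j],G(t)h_j)$ tends to zero for every sequence $g_j\in B_R$. This contradicts the last hypothesis, so all the closed sets above have empty interior.
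\end{proof}

We now localize \eqref{eq:free} in frequency. For $w_j=Gg_j$, set
\[
J(g_0,\dots,g_k)=\int_0^1\Big|\int_{\R^d}\bar w_0\tilde w_1\cdots\tilde w_k\,dx\Big|\,dt,
\]
with the conjugates placed as in a monomial of $\NN$. We say that the \emph{block estimate} $\mathcal B(\rho,\nu)$ holds if, for every monomial, all $i\ne i'$ in $\{0,\dots,k\}$ and all $N\ge1$,
\begin{equation}\label{eq:block}
J(g_0,\dots,g_k)\lesssim N^{-\nu}\|g_i\|_2\|g_{i'}\|_2\prod_{j\ne i,i'}\|g_j\|_{H^\rho}
\end{equation}
whenever $g_i,g_{i'}$ have frequency $\sim N$ and the other functions have frequency $\lesssim N$.

\begin{lem}\label{lem:sum}
Suppose that $\mathcal B(\rho,\nu)$ holds, and let $\epsilon=\nu-m-(k-1)(\rho-s)_+$. If $m_0+\rho+s+\epsilon\ge0$ for every monomial, then \eqref{eq:free} holds.
\end{lem}

\begin{proof}
Decompose $f_j=\sum_{N_j}P_{N_j}f_j$. Let $i,i'$ be the indices of the largest and second largest $N_j$, ties being broken by the index. Only terms with $N_i\sim N_{i'}=:N$ contribute. Fix $i,i',N_i,N_{i'}$, and sum over the other frequencies before taking absolute values. This replaces each remaining $f_j$ by a truncation $f_j^N$ of frequency $\lesssim N$. The multipliers commute with $G(t)$ and can be moved onto the data. With $\beta=(\rho-s)_+$, we have
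\[
\||D|^{m_j}f_j^N\|_{H^\rho}\lesssim N^{m_j+\beta}\|f_j\|_{H^s}\quad(j\ge1),\qquad
\||D|^{m_0}f_0^N\|_{H^\rho}\lesssim N^{m_0+\rho+s+\epsilon}\|f_0\|_{H^{-s-\epsilon}}.
\]
Normalize $f_0$ in $H^{-s-\epsilon}$ and the other $f_j$ in $H^s$, and let $c_j(N_j)$ be the corresponding norm of $P_{N_j}f_j$. By \eqref{eq:block}, the term under consideration is $\lesssim N^\alpha c_i(N_i)c_{i'}(N_{i'})$, where
\[
\alpha=\begin{cases}m-\nu+\epsilon+(k-1)\beta=0&\text{if }0\in\{i,i'\},\\
m-\nu-2s+(\rho+s+\epsilon)+(k-2)\beta=\rho-s-\beta\le0&\text{otherwise.}\end{cases}
\]
The sum over $N_i\sim N_{i'}$ is bounded by the Cauchy-Schwarz inequality.
\end{proof}

\section{Multilinear estimates}

Given $\chi\in C_c^\infty(\R^d\setminus\{0\})$, let
\[
\mathcal K_N(t,x)=\int e^{i(x\cdot\xi+t\phi_N(\xi))}\chi(\xi)\,d\xi.
\]
We say that $\kappa\in(0,1]$ is a \emph{decay rate} for $\phi$ if, for every such $\chi$, we have $|\mathcal K_N(t,x)|\lesssim\jap t^{-\kappa}$ uniformly in $x$ and in large $N$.

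\begin{lem}\label{lem:decay}
Under \textup{(H1)}, $\kappa=1/2$ is a decay rate. If $D^2\phi_\infty$ has rank at least two at every $\xi\ne0$, then so is $\kappa=1$. This is the case for \eqref{NLS} with $d\ge2$ and for \eqref{ZK} with $d\ge3$. For \eqref{ZK} with $d=2$, one can take $\kappa=5/6$.
\end{lem}

\begin{proof}
Suppose that the rank is at least $r$ everywhere. After a partition of unity and a rotation, an $r\times r$ principal block of $D^2\phi_N$ is invertible on the support of $\chi$, uniformly in large $N$. Stationary phase in these $r$ variables gives the bound $\jap t^{-r/2}$ (see \cite[Chapter VIII]{St}). Since $\phi_\infty$ is homogeneous of degree $l$,
\[
D^2\phi_\infty(\xi)\,\xi=(l-1)\nabla\phi_\infty(\xi)\ne0,
\]
so we may always take $r=1$.

For \eqref{NLS}, $\phi=-|\xi|^2$ and the rank is $d$. For \eqref{ZK}, $\phi=\xi^1|\xi|^2$ and
\[
D^2\phi=\begin{pmatrix}6\xi^1&2(\xi')^T\\2\xi'&2\xi^1I_{d-1}\end{pmatrix}.
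\]
This has rank at least $d-1$ if $\xi^1\ne0$, and rank two if $\xi^1=0\ne\xi'$.

When $d=2$ we use the symmetrization of \cite{GH}:
\begin{equation}\label{eq:sym}
\phi=\tfrac12(\zeta_+^3+\zeta_-^3),\qquad\zeta_\pm=\xi^1\pm\xi'/\sqrt3.
\end{equation}
By a partition of unity and symmetry, we may assume $\chi=\chi_+(\zeta_+)\chi_-(\zeta_-)\chi$, where $\chi_\pm\in C_c^\infty(\R)$ and $\chi_+$ vanishes near zero. Writing the last factor $\chi$ as a Fourier integral only translates $x$, and leaves a product of two one-dimensional integrals. Van der Corput's lemma bounds them by $\jap t^{-1/2}$ and $\jap t^{-1/3}$.
\end{proof}

The following estimates are of a well-known kind, and we prove them in the generality we need. Parts (a) and (b) follow \cite{KR,KPV91}. For directional versions see \cite{IK,CFOU}, and for the Zakharov-Kuznetsov group see \cite{LR}. Part (d) goes back to \cite{Bo}.

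\begin{lem}\label{lem:linear}
Let $\kappa$ be a decay rate, $e$ a unit vector and $N$ large.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\hat g$ is supported in a ball on which $|e\cdot\nabla\phi|\gtrsim N^\gamma$, then $\|Gg\|_{L^\infty_eL^2}\lesssim N^{-\gamma/2}\|g\|_2$.
\item If $2<p<\infty$ and $p\kappa\ge2$, then $\|Gg\|_{L^p_eL^\infty}\lesssim\|g\|_{H^{d/2-1/p}}$.
\item If $g$ has frequency $\sim N$, then $\|Gg\|_{L^4}\lesssim N^{(d-l\kappa)/4}\|g\|_2$.
\item If $g$ has frequency $\sim N$ and $h$ has frequency $\lesssim L$, with $1\le L\ll N$, then
\[
\|Gg\,Gh\|_{L^2}\lesssim N^{-\gamma/2}L^{(d-1)/2}\|g\|_2\|h\|_2.
\]
For $d=1$, the same bound holds whenever $\hat g$ and $\hat h$ are supported in intervals $I$ and $I'$ with $|\phi'(\xi)-\phi'(\eta)|\gtrsim N^\gamma$ on $I\times I'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Change the variable $e\cdot\xi$ to $\phi(\xi)$ and apply Plancherel's theorem in $(t,z)$.

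(b) If $g$ has frequency $\lesssim1$, expand $e^{it\phi(D)}$ in a power series and use Bernstein's inequality. For high frequencies, let $\chi\ge0$ generate a dyadic partition of unity, and set $\omega(\xi)=\sum_NN^{2/p-d}\chi(\xi/N)$, a finite sum over large dyadic $N$. Up to a constant, the kernel of $G(t)\omega(D)$ is
\[
\mathcal K(t,x)=\sum_NN^{2/p}\mathcal K_N(N^lt,Nx).
\]
We have $|\nabla\phi_N|\sim1$ on the support of $\chi$. Unless $|x|\sim N^\gamma|t|$, integration by parts therefore gives $|\mathcal K_N(N^lt,Nx)|\lesssim\jap{Nx}^{-1}$. For given $t$ and $x\ne0$, the relation $|x|\sim N^\gamma|t|$ holds for $O(1)$ values of $N$, and for these the bound is $\jap{Nx}^{-\kappa}\le|Nx|^{-2/p}$. Since $0<2/p<1$,
\[
|\mathcal K(t,x)|\lesssim|x|^{-2/p}+\sum_NN^{2/p}\jap{Nx}^{-1}\lesssim|x|^{-2/p}\le|e\cdot x|^{-2/p}.
\]
By the one-dimensional Hardy-Littlewood-Sobolev inequality, convolution with $\mathcal K$ maps $L^{p'}_eL^1$ to $L^p_eL^\infty$. The $TT^*$ argument gives $\|G\omega(D)^{1/2}g\|_{L^p_eL^\infty}\lesssim\|g\|_2$, uniformly in the number of terms of $\omega$. This proves (b).

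(c) Take $\chi\ge0$ equal to one on the relevant annulus. The operator $G(t)\chi(D/N)$ is bounded on $L^2$, and it maps $L^1$ to $L^\infty$ with norm $\lesssim N^{d-l\kappa}|t|^{-\kappa}$. For $|t|\le1$ it thus maps $L^{4/3}$ to $L^4$ with norm $\lesssim N^{(d-l\kappa)/2}|t|^{-1/2}$. Now use the Hardy-Littlewood-Sobolev inequality in $t$ and the $TT^*$ argument.

(d) Split $\hat g$ into $O(1)$ pieces, each supported in a ball on which $e\cdot\nabla\phi\gtrsim N^\gamma$ for some $e$. On the ball containing the support of $\hat h$ we have $|\nabla\phi|\lesssim L^\gamma\ll N^\gamma$. Write $\eta=\eta_1e+\eta^\perp$ and fix $\eta^\perp$. The map $(\xi,\eta_1)\mapsto(\xi+\eta,\phi(\xi)+\phi(\eta))$ is injective, because its last component is monotone in $\eta_1$ when $\xi+\eta$ is fixed. Its Jacobian is $|e\cdot(\nabla\phi(\xi)-\nabla\phi(\eta))|\gtrsim N^\gamma$. By Plancherel's theorem and Minkowski's inequality,
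\[
\|Gg\,Gh\|_{L^2}\lesssim N^{-\gamma/2}\|g\|_2\int\|\hat h(\cdot,\eta^\perp)\|_{L^2(\R)}\,d\eta^\perp,
\]
and the Cauchy-Schwarz inequality in $\eta^\perp$ finishes the proof. The last assertion follows from the same change of variables.
\end{proof}

For bounded $N$, \eqref{eq:block} follows from the H\"older and Bernstein inequalities, so we take $N$ large. We may also take $\{i,i'\}=\{0,1\}$: Propositions \ref{prop:high} and \ref{prop:cubic} use only the moduli $|w_j|$, and the forms in Proposition \ref{prop:special} are symmetric.

\subsection{Estimates for nonlinearities of order at least four}

\begin{prop}\label{prop:high}
If $k\ge4$ and $(k-1)\kappa\ge2$, then $\mathcal B(\sigma,\gamma)$ holds.
\end{prop}

\begin{proof}
Split $\hat g_0$ and $\hat g_1$ into $O(1)$ pieces, supported in balls on which $N^{-\gamma}\nabla\phi$ is close to constant vectors $v_0,v_1$ of length $\sim1$. For each pair of pieces, choose a unit vector $e$ with $|e\cdot v_j|\ge|v_j|/\sqrt2$ for $j=0,1$. Then
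\[
J\le\|w_0\|_{L^\infty_eL^2}\|w_1\|_{L^\infty_eL^2}\prod_{j=2}^k\|w_j\|_{L^{k-1}_eL^\infty}.
\]
Apply parts (a) and (b) of Lemma \ref{lem:linear}, with $p=k-1$.
\end{proof}

\subsection{Estimates for cubic nonlinearities}

Here $\sigma=(d-1)/2$, and we set $\rho_*=\sigma+l(1-\kappa)/2$.

\begin{prop}\label{prop:cubic}
Let $k=3$. If $\kappa<1$, then $\mathcal B(\rho_*,\gamma)$ holds. If $\kappa=1$, then $\mathcal B(\rho,\gamma-2(\sigma-\rho)_+)$ holds for every $\rho\ne\sigma$, and
\begin{equation}\label{eq:log}
K_\sigma(f_0)\lesssim N^{m-\gamma-\sigma}(\log N)\|f_0\|_2
\end{equation}
whenever $f_0$ has frequency $\sim N\ge2$.
\end{prop}

\begin{proof}
Let $g$ have frequency $\sim N$ and $h$ frequency $\lesssim N$. For the pieces $P_Lh$, use Lemma \ref{lem:linear}(d) if $L\ll N$ and Lemma \ref{lem:linear}(c) if $L\sim N$. Since $(d-l\kappa)/2=\rho_*-\gamma/2$, we obtain
\begin{equation}\label{eq:bil}
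\|Gg\,Gh\|_{L^2}\lesssim N^{-\gamma/2}\|g\|_2\Big(\sum_{L\ll N}L^\sigma\|P_Lh\|_2+\sum_{L\sim N}L^{\rho_*}\|P_Lh\|_2\Big).
\end{equation}
If $\kappa<1$, then $\rho_*>\sigma$ and the bracket is $\lesssim\|h\|_{H^{\rho_*}}$. If $\kappa=1$, it is $\lesssim N^{(\sigma-\rho)_+}\|h\|_{H^\rho}$ for $\rho\ne\sigma$, and also $\lesssim(\log N)^{1/2}\|h\|_{H^\sigma}$. The block estimates follow from $J\le\|w_0w_2\|_{L^2}\|w_1w_3\|_{L^2}$.

For $\kappa=1$ we also get $\mathcal B(\sigma,\gamma)$ with an extra factor $\log N$. To deduce \eqref{eq:log}, decompose as in Lemma \ref{lem:sum}, with $f_1,f_2,f_3$ normalized in $H^\sigma$. There are $O(1)$ terms with $0\in\{i,i'\}$, and each obeys \eqref{eq:log}. The other terms have largest frequency $M\gtrsim N$, and they contribute
\[
\lesssim\sum_{M\gtrsim N}M^{m-\gamma-2\sigma}(\log M)N^\sigma\|f_0\|_2\lesssim N^{m-\gamma-\sigma}(\log N)\|f_0\|_2.\qedhere
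\]
\end{proof}

\subsection{Estimates for the quartic Korteweg-de Vries equation and for \eqref{eq:cubic}}

The use of a bilinear estimate for the quartic KdV equation is due to Gr\"unrock \cite{Gr}.

\begin{prop}\label{prop:special}
For the quartic KdV equation, $\mathcal B(\rho,\frac32+2\rho)$ holds for $0\le\rho\le\frac14$. For \eqref{eq:cubic}, $\mathcal B(\rho,\frac12+\rho)$ holds for $0\le\rho\le\frac12$.
\end{prop}

\begin{proof}
In both cases we may take $J=\int_0^1|\int w_0\cdots w_k\,dx|\,dt$. Indeed, the conjugate of an Airy wave is an Airy wave, and in \eqref{eq:cubic} all the factors are conjugated. Split each of $g_2,\dots,g_k$ into a part of frequency $\ll N$ and a part of frequency $\sim N$. We claim that, after a further finite splitting and a relabelling, $g_1$ has frequency $\sim N$ and
\begin{equation}\label{eq:transversal}
\|w_0w_2\|_{L^2}\lesssim N^{-\gamma/2}\|g_0\|_2\|g_2\|_2.
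\end{equation}

\noindent\textbf{Case A.} Some factor has frequency $\ll N$. Call it $g_2$ and use Lemma \ref{lem:linear}(d).

\noindent\textbf{Case B.} All the factors have frequency $\sim N$. The right-hand side of \eqref{eq:block} is then symmetric up to constants, so any relabelling is allowed. If $\xi_0,\dots,\xi_k$ are nonzero and add up to zero, the numbers $\phi'(\xi_j)$ cannot all be equal. For the KdV equation, this is because five numbers of equal modulus cannot add up to zero. For \eqref{eq:cubic}, $\phi'(\xi)=v$ means that $\xi\in\{v/2,-v\}$, and $n/2=4-n$ has no integer solution. By compactness and homogeneity, $\max_{i,j}|\phi'(\xi_i)-\phi'(\xi_j)|\gtrsim N^\gamma$. Divide the supports into $O(1)$ intervals of length $cN$, with $c$ small. Every nonzero term then has two factors to which the last assertion of Lemma \ref{lem:linear}(d) applies. This proves the claim.

For the KdV equation, \eqref{eq:transversal} and parts (a) and (b) of Lemma \ref{lem:linear} give
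\begin{align*}
J&\le\|w_0w_2\|_{L^2}\|w_1\|_{L^\infty_xL^2_t}\|w_3\|_{L^4_xL^\infty_t}\|w_4\|_{L^4_xL^\infty_t}\\
&\lesssim N^{-2}\|g_0\|_2\|g_1\|_2\|g_2\|_2\|g_3\|_{H^{1/4}}\|g_4\|_{H^{1/4}}.
\end{align*}
For \eqref{eq:cubic}, we use \eqref{eq:transversal} and \eqref{eq:bil}, with $\rho_*=1/2$:
\[
J\le\|w_0w_2\|_{L^2}\|w_1w_3\|_{L^2}\lesssim N^{-1}\|g_0\|_2\|g_1\|_2\|g_2\|_2\|g_3\|_{H^{1/2}}.
\]
It remains to note that $\|g_2\|_2\le\|g_2\|_{H^\rho}$ and that $\|g_j\|_{H^r}\lesssim N^{r-\rho}\|g_j\|_{H^\rho}$ for $r\ge\rho$.
\end{proof}

\subsection{Proof of the smoothing results}

In each case below, Lemma \ref{lem:sum} gives \eqref{eq:free} on an open half-line of values of $s$, with $\epsilon$ locally bounded away from zero. Lemma \ref{lem:flow} then gives analyticity and smoothing of order $\epsilon$.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We use only that $(k-1)\kappa\ge2$, which holds by Lemma \ref{lem:decay}. Put $a=l-m-1=(k-1)(\sigma-s_c)$.

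\textit{Step 1. Part} (b). For $k\ge4$ use Proposition \ref{prop:high}. For $k=3$ and $s\ne\sigma$ use Proposition \ref{prop:cubic} with $\rho=|s|$. In both cases $\rho+s\ge0$, and Lemma \ref{lem:sum} gives \eqref{eq:free} with
\[
\epsilon=a-(k-1)(\sigma-s)_+=\min\{(k-1)(s-s_c),a\}>0.
\]
For $k=3$ and $s=\sigma$, taking $\rho$ slightly below $\sigma$ gives any $\epsilon<a$.

\textit{Step 2. Analyticity in $H^s$ implies $s\ge s_c$.} By (H2) and density, there are data $f,g$ with $\hat f,\hat g\in C_c^\infty(\R^d\setminus\{0\})$ and $(\NN_\infty(f),g)\ne0$. Write $f^\lambda=f(\lambda\,\cdot)$ and $t_\lambda=\lambda^{-l}\tau$. As $\lambda\to\infty$,
\[
\lambda^{d+l-m}\big(A_k(t_\lambda)[f^\lambda,\dots,f^\lambda],G(t_\lambda)g^\lambda\big)\to\int_0^\tau\big(\NN_\infty(e^{it\phi_\infty(D)}f),e^{it\phi_\infty(D)}g\big)\,dt,
\]
and the limit is nonzero for small $\tau>0$. If the $H^s$-flow is analytic, the left-hand side is
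\[
\lesssim\lambda^{d+l-m}\|f^\lambda\|_{H^s}^k\|g^\lambda\|_{H^{-s}}\sim\lambda^{(k-1)(s-s_c)}.
\]
Hence $s\ge s_c$.

\textit{Step 3. Part} (a). Suppose that the flow is analytic for all $s>s_0$. By Step 2, $s_0\ge s_c$. If $s>\sigma$, part (b) gives the order $a$. So let $s_0<s\le\sigma$, and let $\epsilon$ satisfy \eqref{eq:conj}. Then
\[
\epsilon<(k-1)(s-s_0)\le a\,\frac{s-s_0}{\sigma-s_0}.
\]
We can therefore choose $s'\in(s_0,s)$ and $\sigma'>\sigma$ such that $\theta=(s-s')/(\sigma'-s')$ satisfies $\theta a>\epsilon$.

Let $\tilde A_n$ be the symmetrization of $A_n$, and let $n\ge k$ and $t$ be small. By analyticity at the origin of $H^{s'}$ and polarization, $\tilde A_n(t)$ maps $(H^{s'})^n$ to $H^{s'}$ with norm at most $C^n$. By Step 1 and \eqref{eq:An}, it maps $(H^{\sigma'})^n$ to $H^{\sigma'+a}$ with norm at most $C^nt^{\delta(n-k)}$. Complexifying these real-multilinear maps costs a factor of at most $2^n$, and multilinear complex interpolation gives
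\[
\|\tilde A_n(t)\|_{(H^s)^n\to H^{s+\theta a}}\le(2C)^nt^{\theta\delta(n-k)}.
\]
Given $R$, take $T$ small. Then $\sum_{n\ge k}A_n[f,\dots,f]$ defines a bounded analytic map $B_R\to C([0,T];H^{s+\theta a})$. This map equals $W$ near the origin, and hence on all of $B_R$ by analytic continuation.
\end{proof}

\begin{proof}[Proof of the positive assertions in Theorems \ref{thm:main} and \ref{thm:false}]
By Lemma \ref{lem:decay}, all but four of the equations \eqref{ZK} and \eqref{NLS} satisfy $(k-1)\kappa\ge2$. For those that do, $s_0=s_c\ge0$, and Step 1 above gives the result.

Three of the remaining four are cubic: \eqref{ZK} with $d=1,2$, where $\rho_*=3/4$, and \eqref{NLS} with $d=1$, where $\rho_*=1/2$. In each case $\rho_*=s_0+1/2$, and Proposition \ref{prop:cubic} gives the order $1-2(\rho_*-s)_+=\epsilon_*(s)$.

The fourth is the quartic KdV equation, where $m_0=1$. Apply Proposition \ref{prop:special} with $\rho=0$ for $-1/6<s\le0$, with $\rho=s$ for $0\le s\le1/4$, and with $\rho=1/4$ for $s\ge1/4$. The resulting orders are $3s+\frac12$, $2s+\frac12$ and $1$.

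For \eqref{eq:cubic}, take $\rho=\min\{s_+,1/2\}$. This gives the order $\epsilon=\min\{2s+\frac12,s+\frac12,1\}$, and the condition $\rho+s+\epsilon\ge0$ holds for $s>-1/6$.
\end{proof}

\section{Optimality of the estimates}

In this section the equation is \eqref{ZK}, \eqref{NLS} or \eqref{eq:cubic}. For complex-valued $f_j$, let
\[
\Lambda_t(f_0,\dots,f_k)=\int_0^t\big(\NN[G(t')f_1,\dots,G(t')f_k],G(t')f_0\big)\,dt'=\big(A_k(t)[f_1,\dots,f_k],G(t)f_0\big).
\]

\begin{prop}\label{prop:lower}
Fix $s\in\R$ and $t\in(0,1]$. In each of the following cases there are, for a sequence $N\to\infty$, nonzero $f_0,\dots,f_k\in H^\infty$ such that $f_0$ has frequency $\sim N$ and
\begin{equation}\label{eq:lower}
|\Lambda_t(f_0,\dots,f_k)|\gtrsim N^{-s}\,\Theta(N)\,\|f_0\|_2\prod_{j=1}^k\|f_j\|_{H^s}.
\end{equation}
\begin{enumerate}[label=\textup{(\Alph*)}]
\item \eqref{ZK} and \eqref{NLS}, with $\Theta=N^{-(k-1)(s-s_c)}$.
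\item \eqref{ZK} and \eqref{NLS}, with $\Theta=N^{-1}$.
\item The three cubic equations for which $s_0>s_c$, with $\Theta=N^{-2(s-s_0)}$. Here all the $f_j$ have frequency $\sim N$.
\item The quartic KdV equation, with $\Theta=N^{-2s-1/2}$.
\item Equation \eqref{eq:cubic}, with $\Theta=N^{-s-1/2}$.
\item An exceptional regularity $s$, with $\Theta=N^{-1}\log N$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Case A.} Consider tuples $\mathbf f=(f_0,\dots,f_k)$ with $\hat f_j\in C_c^\infty(\R^d\setminus\{0\})$. We have
\[
\Lambda_{\tau_0+\tau}(\mathbf f)=\Lambda_{\tau_0}(\mathbf f)+\Lambda_\tau(G(\tau_0)\mathbf f).
\]
If $\Lambda_\tau(\mathbf f)\to0$ as $\tau\to\infty$ for every such tuple, then $\Lambda_{\tau_0}=0$ for all $\tau_0$. Differentiating at $\tau_0=0$ would give $\NN=0$. So there are a tuple $\mathbf f$ and a sequence $N\to\infty$ with $|\Lambda_{N^lt}(\mathbf f)|\gtrsim1$. For the rescaled tuple,
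\[
\Lambda_t(\mathbf f(N\,\cdot))=N^{m-l-d}\Lambda_{N^lt}(\mathbf f),
\]
and the product of norms in \eqref{eq:lower} is $\sim N^{-d/2+k(s-d/2)}$. This gives \eqref{eq:lower}.

\medskip

In Cases B--E we take $\hat f_j=\one_{E_j}$. Let
\[
\xi_0=\sum_{j=1}^k\pm\xi_j,\qquad\Phi=\phi(\xi_0)-\sum_{j=1}^k\pm\phi(\xi_j),
\]
with a minus sign for each conjugated factor. Let $\Omega$ be the set of $(\xi_1,\dots,\xi_k)$ such that $\xi_j\in E_j$ for $j=0,\dots,k$. In every example, $\mu_0$ has constant argument and modulus $\sim N^m$ on $E_0$, and $|\Phi|\le1$ on $\Omega$ when the constant $c$ below is small. Then $\operatorname{Re}e^{-it'\Phi}\ge1/2$ for $0\le t'\le t$, and so
\[
|\Lambda_t|\gtrsim tN^m|\Omega|.
\]

\noindent\textbf{Case B.} Let $e_1=(1,0,\dots,0)$, and take
\[
E_0=E_1=E=\{|\xi-Ne_1|\le c,\ |\phi(\xi)-\phi(Ne_1)|\le c\},\qquad E_2=\dots=E_k=\{|\xi|\le2c\}.
\]
Near $Ne_1$ we have $|\partial_{\xi^1}\phi|\sim N^\gamma$ and $|\phi(N,\xi')-\phi(N,0)|\lesssim N^{\gamma-1}$, so $|E|\sim N^{-\gamma}$. Since $\one_{E_2}*\dots*\one_{E_k}\gtrsim1$ on $E-E$, we get $|\Omega|\gtrsim|E|^2$. The product of norms is $\sim N^s|E|$, and $m-\gamma=-1$.

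\noindent\textbf{Case C.} We use the wave packets familiar from ill-posedness results \cite{KPV01,Ki}. Let $E=\{|\xi-N|\le c\}$ for \eqref{NLS} and $E=\{|\xi-N|\le cN^{-1/2}\}$ for the modified KdV equation. For the planar \eqref{ZK}, let $E=\{|\zeta_+-N|\le cN^{-1/2},\ |\zeta_-|\le c\}$ in the coordinates \eqref{eq:sym}. In each case $|E|\sim N^{2s_0-m}$, and on $E$ the symbol $\phi$ is within $O(c)$ of an affine function.

Take $E_0=E_1=E_3=E$, with $E_2=E$ for \eqref{NLS} and $E_2=-E$ for \eqref{ZK}. The affine parts cancel in $\Phi$, and $|\Omega|\sim|E|^3$. The product of norms is $\sim N^{3s}|E|^2$.

\noindent\textbf{Case D.} Take
\[
E_0=E_1=E_2=-E_3=\{|\xi-N|\le cN^{-1/2}\},\qquad E_4=\{|\xi|\le cN^{-2}\}.
\]
Write $\xi_j=N+\eta_j$ for $j=0,1,2$, and $\xi_3=-N+\eta_3$. On $\Omega$,
\[
\Phi=3N^2(\eta_0-\eta_1-\eta_2-\eta_3)+O(c^2)=3N^2\xi_4+O(c^2)=O(c).
\]
We have $|\Omega|\sim N^{-3/2}N^{-2}$, so $|\Lambda_t|\gtrsim N^{-5/2}$. The product of norms is $\sim N^{3s-2}$.

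\noindent\textbf{Case E.} Take $E_0=E_1=\{|\xi-N|\le c\}$, $E_2=\{|\xi+2N|\le c\}$ and $E_3=\{|\xi|\le c/N\}$. Here $\xi_0+\dots+\xi_3=0$ and $\Phi=\sum_{j=0}^3\phi(\xi_j)$. Since $2\phi(N)+\phi(-2N)=0$ and $\phi'(N)=\phi'(-2N)=2N$, we have $\Phi=-2N\xi_3+O(c^2)=O(c)$. Now $|\Omega|\sim N^{-1}$, and the product of norms is $\sim N^{2s-1/2}$.

\medskip

\noindent\textbf{Case F.} Here $k=3$, $d\ge2$ and $s=(d-1)/2$. Let $L=N^{1/2}$ and $Q=\{|\xi^1|\le1,\ |\xi'|\le L\}$, and define
\[
\hat g=\jap{\xi'}^{1-d}\one_Q,\qquad\hat h=\one_{Ne_1+Q}.
\]
Then $g$ is real-valued, $\|g\|_{H^s}^2\sim\|\hat g\|_{L^1}\sim\log N$, and $\|h\|_2^2\sim\|\hat h\|_{L^1}\sim L^{d-1}$. For $\xi\in Q$,
\[
|\phi(\xi)|+|\phi(Ne_1+\xi)-\phi(Ne_1)|\lesssim N^\gamma.
\]
It follows that $|Gg|\gtrsim\log N$ and $|Gh|\gtrsim L^{d-1}$ on the region $0\le t'\le cN^{-\gamma}$, $|x_1|\le c$, $|x'|\le c/L$.

Take $f_1=h$ and $f_2=f_3=g$, and define $f_0$ by $\mu_0(D)^*f_0=h$, so that $\|f_0\|_2\sim N^{-m}\|h\|_2$. For \eqref{ZK} the wave $Gg$ is real-valued. Thus, for both equations,
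\[
\Lambda_t=\int_0^t\!\!\int|Gh|^2|Gg|^2\,dx\,dt'\gtrsim N^{-\gamma}L^{d-1}(\log N)^2\sim N^{-\gamma}(\log N)\|h\|_2^2\|g\|_{H^s}^2.
\]
This is \eqref{eq:lower}.
\end{proof}

We may take $f_1=\dots=f_k=f$ in \eqref{eq:lower}, where $f$ is an admissible datum and a linear combination of the original $f_j$ and $\bar f_j$. For \eqref{ZK}, split each $f_j$, $j\ge1$, into real and imaginary parts and use the polarization identity for symmetric forms. For a nonlinearity $u^p\bar u^q$, insert $f=\sum_je^{i\theta_j}f_j/\|f_j\|_{H^s}$. As a function of $(\theta_1,\dots,\theta_k)$, the quantity $\Lambda_t(f_0,f,\dots,f)$ has a Fourier coefficient equal to $p!\,q!\,\Lambda_t(f_0,\dots,f_k)/\prod_{j\ge1}\|f_j\|_{H^s}$, so some choice of the $\theta_j$ works.

\begin{proof}[End of the proof of Theorems \ref{thm:main} and \ref{thm:false}]
If $s$ is not exceptional, one of Cases A--D has $\Theta=N^{-\epsilon_*(s)}$. If $s$ is exceptional, use Case F. By the instances of \eqref{eq:free} proved in Section 3, or by \eqref{eq:log}, we have the matching upper bound
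\[
K_s(f_0)\lesssim N^{-s}\Theta(N)\|f_0\|_2.
\]
Normalize $f_0$ so that the right-hand side equals $1$. Then $\|f_0\|_{H^{-s-\epsilon}}\sim N^{-\epsilon}/\Theta(N)$, which tends to zero for every $\epsilon$ outside the range stated in Theorem \ref{thm:main}. By Lemma \ref{lem:generic}, the set of $f\in B_R$ with $W(t,f)\in H^{s+\epsilon}$ is meagre. The Sobolev spaces are nested, so countably many values of $\epsilon$ suffice. By Baire's theorem the residual set is nonempty, and Theorem \ref{thm:main} follows.

Theorem \ref{thm:false}(a) follows too, because $2s+\frac12<\min\{3s+\frac12,1\}$ exactly when $0<s<1/4$. For Theorem \ref{thm:false}(b), apply the same argument with Case E. The bound \eqref{eq:conj} with $s_0=-1/6$ is $\min\{2s+\frac13,1\}$, which exceeds $s+\frac12$ for $1/6<s<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
We rescale solutions given by Lemma \ref{lem:flow} at a regularity above $s_0$. For small data these exist on $[0,1]$. The scaling $u^\lambda(t,x)=\lambda^{2/(k-1)}u(\lambda^lt,\lambda x)$ preserves linear and nonlinear solutions. It multiplies frequencies by $\lambda$ and $L^2$ norms by $\lambda^{-s_c}$.

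\noindent\textbf{Case A.} $s=s_c$. Fix data $f,g$ with $\hat f,\hat g\in C_c^\infty(\R^d\setminus\{0\})$, and a time $t$ with $(A_k(t)[f,\dots,f],g)\ne0$. Then $|(W(t,cf),g)|\gtrsim c^k$ for small $c>0$. After rescaling, the datum has $H^s$ norm $\sim c$, and the nonlinear part at time $\lambda^{-l}t$ has $H^{s+\epsilon}$ norm $\gtrsim c^k\lambda^\epsilon$. Take $c=\lambda^{-\epsilon/(2k)}$ and let $\lambda\to\infty$.

\noindent\textbf{Case B.} $s_c<s\le s_0$, so that $k=3$. Let $0<\eta<\min\{\epsilon/3,1/2\}$ and $s'=s_0+\eta$, and apply Proposition \ref{prop:lower}(C) at regularity $s'$ and time $1$. We get $f$ and $f_0$ of frequency $\sim N$ with
\[
\|f\|_{H^{s'}}=1,\qquad\|f_0\|_2=N^{s'+2\eta},\qquad K_{s'}(f_0)\lesssim1,\qquad|\Lambda_1(f_0,f,f,f)|\gtrsim1.
\]
By \eqref{eq:An}, the terms of order higher than three in $(W(1,cf),G(1)f_0)$ add up to $O(c^4)$, uniformly in $N$. For a small fixed $c$, the part of $W(1,cf)$ of frequency $\sim N$ therefore has $L^2$ norm $\gtrsim N^{-s'-2\eta}$.

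Define $\lambda$ by $\lambda^{s-s_c}N^{s-s'}=N^{-\eta/2}$. Since $s\le s_0$, we have $\lambda\to\infty$ as $N\to\infty$. The rescaled datum has $H^s$ norm $\sim N^{-\eta/2}$. At time $\lambda^{-l}$, the $H^{s+\epsilon}$ norm of the nonlinear part is
\[
\gtrsim\lambda^{-s_c}(\lambda N)^{s+\epsilon}N^{-s'-2\eta}=(\lambda N)^\epsilon N^{-5\eta/2}\to\infty.\qedhere
\]
\end{proof}

\begin{nb}
Case B of Proposition \ref{prop:lower} also explains the principal type condition in (H1). Suppose that $\phi$ is homogeneous, that $\nabla\phi(e_1)=0$, and that $\NN(u)=|u|^{k-1}u$. Then $\phi$ varies by $O(N^{l-2})$ on $\{|\xi-Ne_1|\le c\}$. By pigeonholing, it varies by at most $c$ on a subset $E$ of measure $\gtrsim N^{-(l-2)_+}$. The computation of Case B shows that $A_k$ gains at most $(l-2)_+<l-1$ derivatives, however large $k$ and $s$ are.
\end{nb}

\end{document}
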